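# Oblivious Minimum Spanning Forests Without the Logarithmic Overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

An algorithm is oblivious if the memory addresses it touches reveal nothing about its input. Oblivious algorithms usually run slower than ordinary ones by at least a logarithmic factor, which is the price of sorting or of an oblivious RAM.

For the minimum spanning forest of a graph with $n$ vertices and $m$ edges, the best oblivious bounds have been $O(m\log n)$ and $O(n^2)$. We show that **the logarithmic factor is unnecessary once the average degree is polylogarithmic**. Given adjacency lists, our algorithm makes $O(m+n\log^{O(1)}n)$ memory accesses using polylogarithmic private memory. With $O(1)$ words of private memory, it runs in $O(m(\log\log n)^2+n\log^{O(1)}n)$ time. It hides the degrees and needs no cryptographic assumption.

We also give an $O((m+n)\log n)$ time algorithm for unordered edge lists whose addresses are all fixed in advance. Both algorithms yield small Boolean circuits.

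The main idea is to build an entire contraction hierarchy from small samples, and then to repair its mistakes. Every cluster overlooks only polylogarithmically many edges, and we recover them from sketches in which internal edges cancel. Most edges never have their endpoints looked up.

## 1 Introduction

Encrypting outsourced data does not hide the order in which it is accessed. Secure processors, outsourced storage and secure multiparty computation therefore rely on *oblivious* algorithms, whose access patterns are independent of the data.

Any algorithm can be made oblivious with an oblivious RAM [GO96]. The overhead can be as low as $O(\log n)$, assuming one-way functions [AKL+20]. No online oblivious RAM with polylogarithmic private memory does better [LN18]. The algorithmic question is thus which problems can be solved with *less* than logarithmic overhead.

Connectivity and minimum spanning forest (MSF) are natural test cases. Blanton, Steele and Alisagari [BSA13] gave an $O(n^2)$ algorithm on the adjacency matrix. For sparse inputs, Goodrich and Simons [GS14] and Ramachandran and Shi [RS21] gave algorithms based on repeated sorting, the latter with $O(m\log^2n)$ work. Running the linear-time algorithm of [KKT95] on an optimal oblivious RAM gives $O(m\log n)$. Oblivious priority queues [JLS21] and single access machines [AHR24] achieve logarithmic overhead for certain algorithms without cryptography.

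The methods for sparse inputs share an obstacle. To decide whether an edge joins two clusters, they look up the clusters of its endpoints. An oblivious lookup costs a logarithmic factor, even when lookups are batched by sorting.

In this work we give an **oblivious MSF algorithm with constant overhead** for all graphs with $m\ge n\log^c n$, where $c$ is an absolute constant. To our knowledge, no $o(m\log n)$ bound was known for $m\le n^2/\log n$.

### 1.1 The Oblivious Model

We use a word RAM with $\Theta(\log n)$-bit words and the usual arithmetic, bitwise, comparison and conditional-move instructions. Graphs are simple and weights are $O(\log n)$-bit integers. We write $N=n+m$.

**Definition 1.1 (Oblivious algorithm).** The machine has a small private memory and a large public memory. It first draws a random string $r$, independently of the input. It is *oblivious* if its sequence of instructions and addresses is a function of $(n,m,r)$ alone. Its *time* is the number of instructions. Its *accesses* are the instructions that touch public memory.

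An observer learns nothing beyond $n$ and $m$, even if $r$ is revealed. Randomness affects only the correctness of the output.

We consider two input formats.

- An *edge list* contains the edges in any order.
- *Adjacency lists* form one array of $2m$ half-edges. Each edge appears once with each endpoint as its *owner*, and half-edges with the same owner are consecutive. The boundaries between owners are secret.

### 1.2 Our Results

Our algorithms output the MSF, padded to a fixed length, and a component label for each vertex.

**Adjacency lists:** This is our main result.

**Theorem 1.2 (restatement of Theorem 7.5).** *Given adjacency lists, the MSF can be computed obliviously, with error probability $n^{-\Omega(\log n)}$,*

1. *in $O(m+n\log^{O(1)}n)$ accesses, with $\log^{O(1)}n$ words of private memory; and*
2. *in $O(m(\log\log n)^2+n\log^{O(1)}n)$ time, with $O(1)$ words of private memory.*

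For $m\ge n\log^cn$, the first bound matches the cost of reading the input.

**Edge lists:** For arbitrary density and arbitrary order, we match the cost of sorting.

**Theorem 1.3 (restatement of Theorem 7.2).** *Given an edge list, the MSF can be computed obliviously in $O(N\log N)$ time with $O(1)$ words of private memory. The error probability is $\exp(-N/\log^{O(1)}N)$.*

An optimal oblivious RAM gives the same time, but its addresses depend on the data and only look random. Ours are fixed in advance, so they can be wired into a circuit.

**Circuits and external memory:** Section 8 derives randomized Boolean circuits of size $m\log n\,(\log\log n)^{O(1)}+n\log^{O(1)}n$ for adjacency lists. The input itself has $\Theta(m\log n)$ bits. It also shows that, in external memory, the MSF of sufficiently dense adjacency lists can be found at the cost of scanning them.

**Remark 1.4.** We prove no superlinear lower bound. For graphs of constant average degree, and for unordered edge lists, it remains open whether $O(N\log N)$ is optimal.

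### 1.3 Our Techniques

**Cancellation.** Ahn, Guha and McGregor [AGM12] observed that sketches of the vertices of a cluster can be combined so that internal edges cancel. For connectivity alone, their sketches and an oblivious compaction already give a linear number of accesses. However, their exact MSF algorithm uses $O(\log n/\log\log n)$ adaptive rounds of sketches, and this is optimal in dynamic streams with near-linear space [AKZ24]. Each round reads the whole input. We need a constant number of passes.

**The threshold hierarchy.** We can afford to sort a $1/\log^{O(1)}n$ fraction of the edges. We run a Borůvka-like process on such samples, with a fresh sample at each level. The key of the lightest sampled edge leaving a cluster is its *threshold*.

The edges that leave the cluster and are lighter than its threshold have been overlooked. We set them aside, which makes the contraction valid in the remaining graph. Because the sample is fresh, each cluster overlooks few edges. Because the thresholds depend only on the samples, all of them are known before any overlooked edge has been found.

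Sampling for large cuts and sketching for small cuts has been used for connectivity [JN18, HKT+19]. The thresholds let us handle weights without further adaptivity.

**Fast sketching.** We use the rational-function sketch of Minsky, Trachtenberg and Zippel [MTZ03], and evaluate it on batches of edges by fast polynomial arithmetic. Batching of this kind was used for streaming in [KNPW11]. We sort the input only within polylogarithmic blocks and sketch short chunks of each block. Few chunks straddle a threshold or an owner boundary. We extract those by a randomized loose compaction, in the spirit of [Goo11].

**Edge lists.** Here we follow the recursion of Karger, Klein and Tarjan [KKT95]. We verify edges with a variant of King's Borůvka tree [Kin97], laid out so that each of its levels takes a single scan.

### 1.4 Roadmap

Section 2 describes a simplified algorithm, and Section 3 fixes notation. Sections 4 and 5 analyze the algorithms without regard to access patterns. Section 6 lists the oblivious primitives, and Section 7 gives the implementations. Section 8 treats circuits and external memory.

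## 2 A Simplified Batch Algorithm for Connectivity

The following unweighted version shows the structure of the main algorithm. It is not used in the proofs.

> **Sampled Contraction**
>
> - **Input:** A graph $G$ and a sampling rate $1/\rho$.
> - **Output:** Edge sets $T$ and $K$ whose union has the same components as $G$.
> - **Initialization:** Every vertex is a cluster.
> - **Repeat $O(\log n)$ times:**
>   - Draw a fresh sample of the remaining edges.
>   - If no sampled edge leaves a cluster, move all remaining edges that leave it to $K$.
>   - Contract a constant fraction of the other clusters along sampled edges, and put those edges in $T$.

The clusters can be computed from the samples alone. A cluster that is missed by a fresh sample has $O(\rho\log n)$ remaining outgoing edges with high probability. Afterwards we recover $K$ level by level. For each cluster we combine the sketches of its vertices, remove the edges recovered earlier, and decode the few that remain.

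## 3 Notations

The vertex set is $[n]=\{1,\dots,n\}$, logarithms are base two, and $n$ is sufficiently large.

Each edge $e$ has a *key* $x(e)\in[Q]$, where $n\le Q=n^{O(1)}$. The key encodes the weight, the smaller endpoint and the larger endpoint, in that order. Keys are distinct and determine their edges. "Lighter" refers to keys, so $\mathrm{MSF}(G)$ is unique. Edges keep their keys under contraction.

We use two standard facts. The lightest edge leaving a vertex set belongs to the MSF (the cut rule). The heaviest edge on a cycle does not (the cycle rule).

For a forest $F$, let $\beta_F(u,v)$ be the largest key on the path from $u$ to $v$. It is $-\infty$ if $u=v$, and $\infty$ if there is no path.

## 4 Minimum Spanning Forest

### 4.1 Star Contraction Operation

Let $G$ be a multigraph without loops. For each non-isolated vertex $v$, let $e(v)$ be its lightest edge and $p(v)$ the other end of $e(v)$. The next procedure is the usual random-mate contraction, derandomized by conditional expectations. Inner products of bit strings are taken modulo 2.

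> **Algorithm 1: StarContraction$(G)$**
>
> 1. For $i=0,1,\dots,\lfloor\log n\rfloor$, choose a bit $y_i$ as follows. Among the non-isolated $v$ for which $i$ is the highest set bit of $v\oplus p(v)$, at least half must satisfy $\langle y,v\oplus p(v)\rangle=1$.
> 2. Choose $c\in\{0,1\}$ to maximize the size of $X=\{v\text{ non-isolated}:\langle y,v\rangle=c\ne\langle y,p(v)\rangle\}$. The members of $X$ are the *tails*.
> 3. Rename each tail $v$ as $p(v)$ and delete loops. Call the result $G'$.

**Lemma 4.1.** *Algorithm 1 is well defined and has the following properties.*

1. *At least a quarter of the non-isolated vertices are tails, and $p(v)\notin X$ for every $v\in X$.*
2. *The edges $e(v)$, $v\in X$, are distinct, and $\mathrm{MSF}(G)=\{e(v):v\in X\}\cup\mathrm{MSF}(G')$.*

*Proof.* For a vertex considered in iteration $i$, the inner product depends only on $y_0,\dots,y_i$ and flips with $y_i$. So a suitable $y_i$ exists.

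Since $v\ne p(v)$, every non-isolated vertex is considered exactly once. At least half of them therefore have $\langle y,v\rangle\ne\langle y,p(v)\rangle$, and the better choice of $c$ keeps half of those. If $v\in X$, then $\langle y,p(v)\rangle\ne c$, so $p(v)\notin X$.

In particular, no edge is chosen by both of its ends. Each chosen edge is in the MSF by the cut rule, and contracting MSF edges preserves the rest of the MSF. ∎

### 4.2 Threshold Hierarchy

Store the half-edges in an array of length $M$, padded with dummies. Let $\rho$ divide $M$, and let $L=\lceil\log_{4/3}n\rceil$. For each $\ell\in[L]$, let $S_\ell$ be the set of edges found at $M/\rho$ independent uniformly random positions.

> **Algorithm 2: ThresholdHierarchy$(G,S_1,\dots,S_L)$**
>
> Let $G_1=G$, with every vertex its own cluster. For $\ell=1,\dots,L$:
>
> 1. For each cluster $C$, let $a_\ell(C)$ be the smallest key of an edge of $G_\ell$ that is incident to $C$ and lies in $S_\ell$. If there is none, let $a_\ell(C)=\infty$.
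> 2. Let $K_\ell(C)$ be the set of edges of $G_\ell$ incident to $C$ with key less than $a_\ell(C)$. Let $K_\ell=\bigcup_CK_\ell(C)$.
> 3. Apply StarContraction to $G_\ell-K_\ell$. Let $T_\ell$ be the contracted edges and $G_{\ell+1}$ the result.
>
> Output $T=\bigcup_\ell T_\ell$ and $K=\bigcup_\ell K_\ell$.

The edges of $G_\ell$ are exactly the edges of $G$ that join different level-$\ell$ clusters and lie outside $K_1\cup\dots\cup K_{\ell-1}$. For a vertex $v$, we write $a_\ell(v)$ for the threshold of its level-$\ell$ cluster.

**Lemma 4.2 (The samples determine the hierarchy).** *If $a_\ell(C)=\infty$, then $C$ is isolated in $G_\ell-K_\ell$. Otherwise, its lightest edge in $G_\ell-K_\ell$ is the sampled edge with key $a_\ell(C)$.*

*Proof.* All edges at $C$ with key below $a_\ell(C)$ are removed. An edge of $G_\ell$ that lies in $S_\ell$ has key at least the threshold of each of its two ends, so it is not removed. ∎

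**Lemma 4.3 (Correctness).** $\mathrm{MSF}(G)=\mathrm{MSF}(T\cup K)$.

*Proof.* Let $H=G-K$. An edge of $T_\ell$ is not in $K_1\cup\dots\cup K_\ell$, and it is internal to a cluster at all later levels. So it belongs to $H$.

Suppose this edge was chosen by the tail $C$. It is the lightest edge leaving $C$ in $G_\ell-K_\ell$. That graph contains every edge of $H$ leaving $C$. By the cut rule, $T\subseteq\mathrm{MSF}(H)$.

By Lemma 4.1, $G_{L+1}$ has at most $(3/4)^Ln\le1$ non-isolated vertices, so it has no edges. Every edge of $H$ therefore lies inside a final cluster, and $T$ connects each final cluster. Hence $T=\mathrm{MSF}(H)$.

Each edge of $H-T$ is now the heaviest edge on a cycle. By the cycle rule, all these edges can be deleted from $G$. ∎

**Lemma 4.4 (Few edges are overlooked).** *Let $j=\lambda\rho$ for a positive integer $\lambda$. With probability at least $1-nLe^{-\lambda}$, we have $|K_\ell(C)|\le j$ for all $\ell$ and $C$.*

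*Proof.* Condition on $S_1,\dots,S_{\ell-1}$. This fixes $G_\ell$ and its clusters. If $|K_\ell(C)|>j$, then $S_\ell$ misses the $j$ lightest edges of $G_\ell$ at $C$. This has probability at most $(1-j/M)^{M/\rho}\le e^{-\lambda}$. Take a union bound over levels and clusters. ∎

### 4.3 Boundary Sketches

Fix a prime $q>Q$. The polynomials in $\mathbb F_q[z]/(z^{2j+1})$ with constant term 1 form a multiplicative group. For a half-edge $h$ of $e=\{u,v\}$ owned by $u$, define

$$
f(h)=\begin{cases}1-x(e)z&\text{if }u<v,\\(1-x(e)z)^{-1}&\text{if }u>v.\end{cases}
$$

The *sketch* of a set $Y$ of half-edges is $\sigma(Y)=\prod_{h\in Y}f(h)$. It occupies $O(j)$ words. The two halves of an edge multiply to 1.

**Lemma 4.5 (Cancellation).** *Let $Y$ be the set of half-edges owned by vertices of $C$ with key less than $a_\ell(C)$. Let $Z\subseteq Y$ consist of those whose edge is in $K_1\cup\dots\cup K_{\ell-1}$. Then $\sigma(Y)/\sigma(Z)=\sigma(D)$, where $D$ contains exactly one half of each edge in $K_\ell(C)$.*

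*Proof.* If an edge has both ends in $C$, then $Y\setminus Z$ contains both of its halves or neither. Such edges contribute 1. An edge with exactly one end in $C$ contributes a half precisely when it belongs to $G_\ell$ and has key less than $a_\ell(C)$. ∎

**Lemma 4.6 (Decoding, following [MTZ03]).** *Let $D$ consist of halves of at most $j$ distinct edges. These edges can be recovered from $\sigma(D)$ in $(j\lambda\log q)^{O(1)}$ time, with failure probability at most $2^{-\lambda}$.*

*Proof.* We have $\sigma(D)=A/B$, where $A$ and $B$ are products of factors $1-x(e)z$. They are coprime, have constant term 1, and have degree at most $j$.

Solve a linear system to find polynomials $A',B'$ of degree at most $j$ with $B'(0)=1$ and $A'\equiv\sigma(D)B'\pmod{z^{2j+1}}$. Then $A'B\equiv AB'\pmod{z^{2j+1}}$. Both sides have degree at most $2j$, so they are equal. Reducing $A'/B'$ to lowest terms and normalizing gives $A$ and $B$.

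The roots of $A$ and $B$ are the inverses of the keys. The Cantor–Zassenhaus algorithm finds them in expected polynomial time [CZ81]. Run it $\lambda$ times independently, stopping each run at twice its expected time bound. ∎

## 5 Bottleneck Queries and Edge Filtering

### 5.1 Contraction Forest

Apply StarContraction to a forest $F$ until no edges remain. A forest has at least as many non-isolated vertices as edges, so each level removes at least a quarter of the edges.

When $v$ becomes a tail, record its level, its parent $p(v)$, and the key $w(v)$ of its contracted edge. The parent pointers form a rooted forest $U$ with the same components as $F$. Let $U_v$ be the subtree of $v$.

**Lemma 5.1.** *If $u\ne v$ are connected in $F$, then $\beta_F(u,v)$ is the maximum of $w(t)$ over all tails $t$ for which $U_t$ contains exactly one of $u,v$.*

*Proof.* Consider one level, which turns $F$ into $F'$ and maps $u,v$ to $u',v'$. Put $w'(t)=w(t)$ if $t$ is a tail at this level, and $w'(t)=-\infty$ otherwise. We claim that

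$$
\beta_F(u,v)=\max\{w'(u),\,w'(v),\,\beta_{F'}(u',v')\}.
$$

The path from $u$ to $v$ has an edge at $u$ and an edge at $v$. Their keys are at least $w'(u)$ and $w'(v)$. Its uncontracted edges form the path from $u'$ to $v'$. This proves "$\ge$".

For "$\le$", take a contracted edge $e(t)$ on the path. If $t\in\{u,v\}$, its key is $w'(t)$. Otherwise the path has a second edge at $t$, which is heavier. That edge is not contracted, because a tail is incident to only one contracted edge. Its key is thus at most $\beta_{F'}(u',v')$.

Now iterate the claim. Just before a tail $t$ is contracted, it represents exactly the vertices of $U_t$. So $w(t)$ enters the maximum precisely when $U_t$ contains one of $u,v$ but not the other. ∎

### 5.2 Sampling Recursion

The next algorithm is that of [KKT95], with array lengths fixed in advance. Pad the input to length $N$, and let $d=\lceil\log_{3/2}\log N\rceil$.

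> **Algorithm 3: FilteredMSF** (on an array of length $s$)
>
> 1. At recursion depth $d$, apply StarContraction $\lceil\log_{4/3}n\rceil$ times and return the contracted edges.
> 2. Otherwise, apply StarContraction 19 times.
> 3. Select each position independently with probability $1/4$. Put the selected edges in an array of length $\lfloor s/3\rfloor$, and recursively compute their MSF $F$.
> 4. Call an edge $e=\{u,v\}$ *light* if $x(e)\le\beta_F(u,v)$. Put the light edges in an array of length $\lfloor s/3\rfloor$, and recursively compute their MSF.
> 5. Return that forest together with the edges contracted in step 2.

**Lemma 5.2.** *With probability $1-\exp(-N/\log^{O(1)}N)$, no array overflows and Algorithm 3 returns the MSF.*

*Proof.* If nothing overflows, correctness follows from Lemma 4.1 and the cycle rule.

Consider one call. After step 2 there are at most $2s(3/4)^{19}<s/100$ non-isolated vertices. Step 3 overflows with probability $e^{-\Omega(s)}$ by a Chernoff bound.

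For step 4, reveal the selections in increasing order of key while building $F$ by Kruskal's algorithm. An edge is light exactly when its ends are not yet connected at its turn. It then enters $F$ with probability $1/4$, independently of the past. Since $|F|<s/100$, an overflow requires fewer than $s/100$ successes in $\lfloor s/3\rfloor$ such trials. This also has probability $e^{-\Omega(s)}$.

There are $O(2^d)=\log^{O(1)}N$ calls, and each has $s\ge N/3^d-2=N/\log^{O(1)}N$. A union bound finishes the proof. ∎

## 6 The Oblivious Model

All arrays have public lengths, and unused positions hold dummies. The following standard operations need only $O(1)$ words of private memory. Consider $s=N^{O(1)}$ records of $t$ words each.

**Scan.** A left-to-right pass that carries one record takes $O(st)$ time, plus the time for the operation applied at each record.

**Sorting.** There is a deterministic oblivious sorting algorithm with $O(s\log s)$ compare-exchange operations [AKS83, Goo14]. It takes $O(st\log s)$ time.

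**Truncation.** To shorten an array, sort the dummies to the end and cut it at a public length.

**Lookup.** To answer a batch of queries to a table, sort the table and the queries together by key, with table records first among equal keys. A scan copies the values to the queries. A second sort restores the original order.

**Aggregation.** One sort and one scan combine the records of each key under an associative operation. They also give the prefix values within each key.

**Small computations.** A program that uses at most $\tau$ steps and $\tau$ cells can be run obliviously in $O(\tau^2)$ time. At each step, scan all cells and evaluate every instruction under a mask.

## 7 Implementations in the Oblivious Model

### 7.1 Star Contraction and Bottleneck Queries

StarContraction on an array of length $s$ takes $O(s\log N)$ time. Aggregation gives $e(v)$ and $p(v)$. Each bit $y_i$ takes $O(1)$ scans, if we store the partial inner products with the records. Lookups rename the endpoints.

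**Lemma 7.1.** *Let a forest $F$ be given in an array of length $s$, together with $s'$ vertex pairs. In $O((s+s')\log N)$ time, we can obliviously compute $\beta_F$ for every pair, and component labels for the vertices in the pairs.*

*Proof.* Build the contraction forest $U$. At level $\ell$, the edge array has length $s_\ell=\lfloor(3/4)^{\ell-1}s\rfloor$. Keep a table of length $2s_\ell$ for the non-isolated vertices, and store with each the number $\mathrm{size}(v)$ of vertices it represents.

We first assign positions so that every subtree is an interval. When tails $t_1,\dots,t_k$ are attached to $v$, use aggregation to set

$$
\mathrm{offset}(t_i)=\mathrm{size}(v)+\sum_{i'<i}\mathrm{size}(t_{i'}),
$$

and then update $\mathrm{size}(v)$. A non-tail that becomes isolated is a root. Save the tables of all levels. One prefix sum over them gives the roots disjoint intervals of their final sizes.

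Process the levels in reverse. By lookups, surviving vertices obtain their position and root from the next level. Each tail $t$ then obtains its root from $p(t)$ and sets

$$
\mathrm{pos}(t)=\mathrm{pos}(p(t))+\mathrm{offset}(t).
$$

Now $U_t$ occupies the interval $[\mathrm{pos}(t),\mathrm{pos}(t)+\mathrm{size}(t))$. Since $\sum_\ell s_\ell=O(s)$, this takes $O(s\log N)$ time. The roots serve as component labels, and a vertex with no edge in $F$ is its own label.

For each pair, create two endpoint records that hold both positions. Sort them together with all tail records by position, with tails first among ties.

Make one scan for each level $\ell$, carrying the most recent tail $t$ of that level. Tails of the same level have disjoint intervals. An endpoint updates its running maximum with $w(t)$ if it lies in the interval of $t$ and its partner does not.

Finally, combine the two endpoint records of each pair, and answer $\infty$ if their labels differ. The answers are correct by Lemma 5.1. There are $O(\log N)$ scans of length $O(s+s')$. ∎

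### 7.2 Edge Lists

**Theorem 7.2.** *Given an edge list, the MSF and component labels can be computed obliviously in $O(N\log N)$ time with $O(1)$ words of private memory. The error probability is $\exp(-N/\log^{O(1)}N)$.*

*Proof.* Run Algorithm 3. The positions selected in step 3 depend only on $r$. Step 4 uses Lemma 7.1 and a truncation. Each call identifies its returned edges in its own input by a lookup on keys. If an array overflows, we discard the excess and continue with the same access pattern.

An internal call takes $O(s\log N)$ time, excluding recursion. The arrays at depth $i$ have total length at most $(2/3)^iN$, so the internal calls take $O(N\log N)$ time together.

The leaves have total length at most $N/\log N$, and a leaf takes $O(s\log^2N)$ time. They also take $O(N\log N)$ time together.

Lemma 5.2 bounds the error probability, and Lemma 7.1 supplies the labels. ∎

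### 7.3 Threshold Hierarchy

Write $\lceil t\rceil_2$ for the least power of two that is at least $t$. With $L=\lceil\log_{4/3}n\rceil$ as before, set

$$
\lambda=\lceil\log^2n\rceil,\qquad \rho=\lceil\log^3n\rceil_2,\qquad j=\lambda\rho,
$$

$$
b=\lceil Lj^2\rceil_2,\qquad J=\lceil Lb^2\rceil_2,\qquad g=\lceil\lambda b\rceil_2.
$$

All of these are $\log^{O(1)}n$. Pad the adjacency array to length $M=\lceil\max\{2m,J,bg\}\rceil_2$. The padding has a dummy owner and contributes the factor 1 to sketches.

Choose a prime $q\in(Q,2Q]$ with $q\equiv1\pmod{2b}$, and an element of order $2b$ in $\mathbb F_q$. By the Siegel–Walfisz theorem, an $\Omega(1/\log Q)$ fraction of the candidates for $q$ are prime. Random search therefore finds both in $\log^{O(1)}n$ time, except with probability $2^{-\lambda}$. This step does not read the input.

**Lemma 7.3.** *The set $T$, and the cluster and threshold of every vertex at every level, can be computed obliviously in $O(M+n\log^2n)$ time.*

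*Proof.* Copy the entries at the $LM/\rho$ sampled positions, which depend only on $r$. We maintain the invariant that, at level $\ell$, a copy is non-dummy exactly when its edge is in $G_\ell$.

Aggregation over the copies from $S_\ell$ gives the thresholds. By Lemma 4.2, the same copies determine the star contraction. Using lookups, delete every copy whose key is below the threshold of one of its ends. Then rename the endpoints, delete loops, and update the table of vertices. This restores the invariant.

The total time is $O(L(LM/\rho+n)\log n)=O(M+n\log^2n)$. ∎

The lemma does not compute $K$. We recover it from a summary of the input.

### 7.4 Chunk Summaries

Cut the array into *blocks* of $J$ entries. Sort each block by owner and then by key, and cut it into *chunks* of $b$ entries.

A chunk is *mixed* if either of the following holds:

- It has more than one owner.
- It has a single owner $v$, and some threshold $a_\ell(v)$ is greater than its smallest key and at most its largest key.

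Every other chunk is *pure*. A pure chunk lies entirely below, or entirely at or above, each threshold of its owner.

The *summary* contains the owner, largest key and sketch of every pure chunk. It also contains every half-edge of every mixed chunk.

**Lemma 7.4.** *The summary can be computed obliviously in an array of $O(M/b+nLb)$ records, with failure probability at most $M2^{-\lambda}$. This takes $O(M(\log\log n)^2+n\log^{O(1)}n)$ time with $O(1)$ words of private memory. With $\log^{O(1)}n$ words, it takes $O(M+n\log^{O(1)}n)$ accesses.*

*Proof.* We sketch all chunks, mark the mixed ones, and extract them.

*Sketching.* Sorting the blocks takes $O(M\log J)$ time. For each chunk, form the numerator and the denominator of its sketch separately. Each is a product of $b$ polynomials of degree at most one, where an entry that does not contribute supplies the factor 1.

A balanced product tree with FFT multiplication computes each product in $O(b\log^2b)$ time, with a fixed access pattern. Division modulo $z^{2j+1}$ takes $O(j^2)=O(b)$ time. Store the sketch in a header, together with the smallest and largest owner and key of the chunk.

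*Marking.* Make $L$ batches of lookups from the $M/b$ headers to the threshold tables. This identifies the mixed chunks in $O(M+n\log^{O(1)}n)$ time.

To count them, call the entries of one owner in one block a *run*. Owners were consecutive in the input, so there are at most $M/J+n+1$ runs. A chunk with several owners contains the start of a run. A run is sorted by key, so each of its $L$ thresholds makes at most one single-owner chunk mixed. The number of mixed chunks is therefore at most

$$
W=(L+1)(M/J+n+1).
$$

*Extraction.* View the chunks as a matrix with $g$ rows and $h=M/(bg)$ columns. Shift each row cyclically by an independent uniform amount taken from $r$. The marks do not depend on these shifts.

The number of mixed chunks in a fixed column is a sum of independent indicators, with mean at most $W/h$. By a Chernoff bound, it exceeds

$$
\kappa=\min\{g,\ \lceil6W/h\rceil+\lambda\}
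$$

with probability at most $2^{-\lambda}$.

Sort each column by mark, moving whole chunks, and keep its first $\kappa$ chunks. This takes $O(M\log g)$ time. Replace the pure chunks that were kept, and the headers of mixed chunks, by dummies. The number of entries kept is

$$
h\kappa b=O(Wb+M\lambda/g)=O(M/b+nLb).
$$

A union bound over the columns gives the failure probability.

Since $\log J$, $\log g$ and $\log b$ are all $O(\log\log n)$, the time bound follows. With $O(J+bg)$ words of private memory, each block and each column is processed privately. It is then read and written only once, which gives the bound on accesses. ∎

### 7.5 Adjacency Lists

**Theorem 7.5.** *Given adjacency lists, the MSF and component labels can be computed obliviously with error probability $n^{-\Omega(\log n)}$. The algorithm makes $O(m+n\log^{O(1)}n)$ accesses with $\log^{O(1)}n$ words of private memory. It takes $O(m(\log\log n)^2+n\log^{O(1)}n)$ time with $O(1)$ words.*

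*Proof.* Compute the hierarchy by Lemma 7.3 and the summary by Lemma 7.4. Assume that the summary is complete and that the conclusion of Lemma 4.4 holds.

We recover $K_1,\dots,K_L$ in order. Suppose that $K_1\cup\dots\cup K_{\ell-1}$ is stored without duplicates in an array of length $nLj$. Proceed as follows.

1. Form a list of factors. It contains the sketch of each pure chunk and $f(h)$ for each half-edge $h$ of a mixed chunk. It also contains $f(h)^{-1}$ for both halves $h$ of each edge recovered so far.
2. For each factor, look up the level-$\ell$ cluster $C$ of its owner and the threshold $a_\ell(C)$. Replace the factor by 1 unless its key is less than $a_\ell(C)$. For a chunk, use its largest key.
3. Multiply the factors of each cluster by aggregation, and truncate the result to $n$ records.
4. Decode each record by Lemma 4.6, run as a small computation. Add the resulting edges to the stored set and remove duplicates.

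A pure chunk lies on one side of its owner's threshold. Hence step 3 computes exactly the quotient $\sigma(Y)/\sigma(Z)$ of Lemma 4.5 for each cluster. Since $|K_\ell(C)|\le j$, step 4 recovers $K_\ell(C)$, except with probability $2^{-\lambda}$.

The list has $R=O(M/b+n\log^{O(1)}n)$ records of $O(j)$ words each. Steps 1–3 take

$$
O(Rj\log n+Rj^2)=O(Rj^2)
$$

time, and step 4 takes $n\log^{O(1)}n$ time. Since $b\ge Lj^2$, all $L$ levels together take $O(M+n\log^{O(1)}n)$ time.

Finally, apply Theorem 7.2 to $T\cup K$, which is stored in an array of length $n\log^{O(1)}n$. By Lemma 4.3, the result is $\mathrm{MSF}(G)$.

We have $M=O(m)+\log^{O(1)}n$, and every step outside Lemma 7.4 takes $O(M+n\log^{O(1)}n)$ time. This proves both cost bounds. The failure probabilities add up to $n^{O(1)}2^{-\lambda}=n^{-\Omega(\log n)}$.

All array lengths are functions of $n$ and $m$. All sampled positions and shifts are functions of $(n,m,r)$. The algorithm is therefore oblivious, including on runs in which it errs. ∎

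## 8 Boolean Circuits and External Memory

**Corollary 8.1.** *There are distributions over Boolean circuits of fan-in two that compute the MSF of each fixed input with probability $1-n^{-\Omega(\log n)}$. Their sizes are*

- *$m\log n\,(\log\log n)^{O(1)}+n\log^{O(1)}n$ for adjacency lists, and*
- *$O(N\log^2N)$ for edge lists.*

*Proof.* Once $r$ is fixed, our algorithms are straight-line programs on fixed memory cells. Replace each instruction by a circuit. Fast multiplication and division implement any instruction with $\log n\,(\log\log n)^{O(1)}$ gates [vzGG13]. The data operations in Theorem 7.2 are only comparisons, additions, bitwise operations and conditional moves, which need $O(\log n)$ gates each. ∎

In external memory with block size $B$, the standard randomized bound for MSF is the cost of sorting the edges [CGG+95]. The sorting cost can be avoided for adjacency lists.

**Corollary 8.2.** *There is a constant $c$ such that, with $c(B+\log^cn)$ words of internal memory, the MSF of adjacency lists can be computed in $O((m+n\log^cn)/B+\log^cn)$ I/Os. The error probability is $n^{-\Omega(\log n)}$.*

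*Proof.* Follow Theorem 7.5 without requiring obliviousness. Sort the sampled positions and fetch them in one scan. Sort and sketch the blocks in a second scan, and extract the mixed chunks in a third. Small computations fit in internal memory.

What remains is a polylogarithmic number of scans and sorts on smaller arrays. Their total time was shown to be $O(m+n\log^{O(1)}n)$. With merge sort, each takes a number of I/Os proportional to its time bound divided by $B$, plus $O(\log n)$. ∎
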